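# Late-time fate of isotropization in a longitudinally expanding scalar plasma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations with the three-loop 2PI effective action indicate that a massive $\phi^4$ plasma isotropizes during longitudinal expansion, but they cover only a finite time. We determine the late-time behaviour analytically in the on-shell limit of the 2PI equations, keeping the full nonlinear collision term and its Bose factors. For nonzero mass and bounded occupation numbers, we prove that isotropization is at most transient at every coupling. The pressure ratio $P_L/P_T$ is bounded above and below by multiples of $1/\ln\tau$, and it obeys a sum rule with a universal coefficient. We prove boundedness at weak coupling, and show that the law survives particle production and power-suppressed corrections. For zero mass, every bounded solution instead converges to an isotropic Bose–Einstein distribution.

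## 1 Introduction

The matter created in a heavy-ion collision expands rapidly along the beam axis. The expansion lowers the longitudinal pressure $P_L$ relative to the transverse pressure $P_T$, while scattering works to restore isotropy. Whether hydrodynamics applies depends on the outcome. A standard testing ground is the theory

$$\mathcal L=\tfrac12(\partial\phi)^2-\tfrac12m^2\phi^2-\frac{g^2}{4!}\phi^4 . \tag{1}$$

Gelis and Hauksson solved its three-loop two-particle irreducible (2PI) equations numerically for $m>0$ and $g^4=500$, and reported isotropization of the occupation density [1]. Later accounts describe an approach to an almost isotropic state [2]. The kinetic limit has been solved numerically [3], and exact solutions exist when the collision term is replaced by a relaxation time [4]. These calculations do not determine the final state for the actual collision term.

The nonrelativistic analogue belongs to the theory of homoenergetic flows. There are proofs for Maxwell molecules [5] and for certain collision-dominated flows near equilibrium [6]. Flows with rare but never-ending collisions have been treated by formal asymptotics [7]. Moment approximations for cylindrical source flow, which has similar kinematics, indicate that cooling never stops [8].

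In this work we find the final state, with no closure and no assumption of closeness to equilibrium. The mass decides the outcome. The number of collisions per unit $\ln\tau$ is proportional to the cross section times the relative velocity. As the medium cools, this product vanishes if $m>0$ and diverges if $m=0$. We turn this observation into two theorems.

The theorems concern the on-shell limit of the 2PI equations. Section 3.3 gives a precise condition under which the massive result extends beyond that limit. We do not prove this condition from the memory integrals.

## 2 The on-shell 2PI equations and longitudinal expansion

We assume boost invariance, transverse homogeneity and a vanishing mean field. With a quasiparticle ansatz for the propagators, and at leading order in gradients, the three-loop 2PI equations reduce to a Boltzmann equation [9]. In the expanding geometry it reads [3]

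$$\Big(\partial_\tau-\frac{p_z}{\tau}\partial_{p_z}\Big)f_1=\frac{g^4}{64\pi}\int\!\frac{d^3p_2}{(2\pi)^3}\frac{d\Omega}{4\pi}\,r\,\big[f_3f_4(1+f_1+f_2)-f_1f_2(1+f_3+f_4)\big]. \tag{2}$$

Here $p_z=\nu/\tau$, with $\nu$ conjugate to rapidity, and $\Omega$ is the scattering direction in the centre-of-mass frame. The rate factor is $r=\beta/(E_1E_2)$, with $\beta=\sqrt{1-4m^2/s}$.

We call a nonzero solution on $\tau\ge\tau_0$ *regular* if it is even in $\mathbf p$, each moment $\int E^jf\,d^3p$ with $j\geq0$ is bounded on finite time intervals, and $0\le f\le\bar f$ for some constant $\bar f$. The last condition excludes Bose condensation.

The density is $n=N/\tau$ with $N$ constant. Let $\langle\cdot\rangle$ be the average per particle, and set

$$t=\ln\frac{\tau}{\tau_0},\qquad \gamma=\frac{g^4N}{64\pi},\qquad B=1+2\bar f .$$

Symmetrizing Eq. (2) gives

$$\frac{d\langle\varphi\rangle}{dt}=-\langle p_z\partial_{p_z}\varphi\rangle+\frac\gamma2\langle\!\langle r\,b\,\Delta\varphi\rangle\!\rangle,\qquad b=1+f_3+f_4\in[1,B]. \tag{3}$$

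Here $\Delta\varphi=\varphi_3+\varphi_4-\varphi_1-\varphi_2$, and the double bracket averages over two independent particles and over $\Omega$. With $k=E-m$ we define

$$K=\langle k\rangle,\quad M_j=\langle k^j\rangle,\quad L=\frac{P_L}{n}=\Big\langle\frac{p_z^2}{E}\Big\rangle,\quad T=\frac{P_T}{n}=\Big\langle\frac{p_\perp^2}{2E}\Big\rangle .$$

A dot denotes $d/dt$. Energy conservation gives $\dot K=-L$. Below, $c$ and $C$ are positive constants that may change from line to line, and $x\asymp y$ means $cy\le x\le Cy$.

We need two kinematic facts, in which an overline denotes the mean over $\Omega$.

First, let $W=k_1+k_2$. Then $k_3$ is uniform on a subinterval of $[0,W]$ centred at $W/2$, so $\overline{k_3k_4}\ge W^2/6$. For integer $j\ge2$ write

$$\Delta k^j=(W^j-k_1^j-k_2^j)-(W^j-k_3^j-k_4^j).$$

The second bracket is at least $2W^{j-2}k_3k_4$. With $k_>$ and $k_<$ the larger and smaller incoming values, we obtain an inequality of Povzner type (compare [10]):

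$$\overline{b\,\Delta k^j}\le 2^jB\,k_>^{j-1}k_<-\tfrac13W^j . \tag{4}$$

Second, write $z_i=p_{i,z}$. Then $z_{3,4}=(z_1+z_2)/2\pm q$, where $q$ is uniform on the interval $q^2\le(s/4-m^2)[1+(z_1+z_2)^2/s]$. Hence

$$\overline{z_3^2}\ge\frac{s-4m^2}{12},\qquad -z_3z_4\le\frac{s-4m^2}{4}. \tag{5}$$

## 3 Results

### 3.1 Pressure anisotropy of the massive plasma

In Secs. 3.1–3.3 we set $m=1$ and write $\sigma=1+\gamma t$.

**Theorem 1.** *Fix any $\gamma_0>0$. For $0<\gamma\le\gamma_0$, every regular solution satisfies, at all $\tau\ge\tau_0$,*

$$\frac{P_L}{P_T}\asymp\frac{\tau_0^2}{\tau^2}+\frac{\gamma}{1+\gamma\ln(\tau/\tau_0)},\qquad K\asymp\frac1{[1+\gamma\ln(\tau/\tau_0)]^2}, \tag{6}$$

$$\int_{\tau_0}^{\tau}\frac{d\tau'}{\tau'}\,\frac{P_L}{P_T}=2\ln\Big(1+\gamma\ln\frac\tau{\tau_0}\Big)+O(1). \tag{7}$$

*The constants depend only on $\gamma_0$, $\bar f$ and the initial distribution.*

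In particular $P_L/P_T\to0$. If $(P_L/P_T)\ln\tau$ has a limit, Eq. (7) forces it to equal 2, whatever the coupling and initial state. The cooling law has the form of Haff's law for granular gases [11] in the variable $\ln\tau$: expansion removes the longitudinal momentum generated in each collision, which makes collisions effectively inelastic.

**Proof.** *Step 1: moment inequalities.* Let $v=\sqrt{k/(k+2)}=|\mathbf p|/(E+1)$. This is the hyperbolic tangent of half the particle's rapidity along its direction of motion, and $\beta$ is the same function of the relative rapidity. The triangle inequality for rapidities gives $\beta\le v_1+v_2$.

If $\mathbf p_1\cdot\mathbf p_2\le0$, then $s-4\ge2(E_1E_2-1)\ge2k_1$, and so $\beta\ge v_1$. Since $f$ is even, this holds for at least half the partners of each energy. Jensen's inequality and $K\le K(0)$ bound $\langle E^{-1}\rangle$ and $\langle E^{-2}\rangle$ from below.

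Put $Y_j=\langle vk^j/E\rangle$. The drift lowers $M_j$, so Eq. (4) gives $dM_j/d\sigma\le-cY_j+CKY_{j-1}$. Splitting at $k=K/\epsilon$ shows that $KY_{j-1}\le\epsilon Y_j+C_\epsilon K^{j+1/2}$. Therefore

$$\frac{dM_j}{d\sigma}\le-c_jY_j+C_jK^{j+1/2}. \tag{8}$$

Next take $\varphi=p_z^2/E$ in Eq. (3). The drift contributes at least $-2L$. The loss term contributes at least $-\gamma BL$, because $r\le1$. For $\mathbf p_1\cdot\mathbf p_2\le0$, Eq. (5) and $E_{3,4}\le2E_1E_2$ give $r\,\overline{\varphi_3+\varphi_4}\ge v_1k_1/(6E_1^2E_2^2)$. Thus

$$\dot L\ge-(2+\gamma B)L+c\gamma G,\qquad G=\langle vk/E^2\rangle . \tag{9}$$

Since $L\le2K$, the combination $H=K-L/(4+\gamma_0B)$ lies between $K/2$ and $K$. By Eq. (9), it obeys $dH/d\sigma\le-cG$.

*Step 2: upper bounds on the moments.* For $\lambda\ge1$ and $j\ge3$,

$$K^{3/2}\le C_\lambda G+CY_j/\lambda . \tag{10}$$

To see this, split $K$ at $k=\lambda$. Below $\lambda$, use Jensen's inequality and $k^{3/2}\le C_\lambda vk/E^2$. Above $\lambda$, use $K\le K(0)$ and $\lambda k\le Cvk^j/E$.

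Let $\Phi_j=M_j+A_jH$. Choosing first $\lambda$ and then $A_j$ large, Eqs. (8) and (10) give

$$\frac{d\Phi_j}{d\sigma}\le-c\,(K^{3/2}+Y_j). \tag{11}$$

All moments are therefore bounded uniformly in time. Hölder's inequality gives

$$M_3\le K+\langle k^2\mathbf 1_{k>1}\rangle^{2/3}M_5^{1/3}\le K+CY_3^{2/3}.$$

Hence $d\Phi_3/d\sigma\le-c\Phi_3^{3/2}$, which implies $K\le C\sigma^{-2}$.

Now fix $A\geq1$ and let $\sigma\ge A$. In the range $(A/\sigma)^2\le k\le\sigma/A$ we have $v/E\ge cA/\sigma$. Particles outside this range contribute at most $(A/\sigma)^{2j}(1+M_{3j})$ to $M_j$. Equation (8) becomes

$$\frac{dM_j}{d\sigma}\le-\frac{c_jA}{\sigma}M_j+C_{j,A}\,\sigma^{-2j-1}.$$

Taking $c_jA>2j$ and integrating, we find

$$M_j\le C_j\sigma^{-2j}. \tag{12}$$

*Step 3: the longitudinal width.* By Eq. (5),

$$\Delta p_z^2=2(z_1z_2-z_3z_4)\le X\equiv E_1E_2-1-\mathbf p_{1\perp}\!\cdot\mathbf p_{2\perp}+z_1z_2 .$$

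Since $|\mathbf p_1||\mathbf p_2|\le E_1E_2-1$, we have $0\le X\le2(E_1E_2-1)$. Thus $Z=\langle p_z^2\rangle$ satisfies

$$\dot Z\le-2Z+\tfrac12\gamma B\langle\!\langle rX\rangle\!\rangle . \tag{13}$$

Moreover $rX\le2(v_1+v_2)(k_1+k_2)$, whose average is at most $CM_2^{3/4}\le C\sigma^{-3}$. Integrating with the help of $\sigma(t)/\sigma(t')\le1+\gamma_0(t-t')$ gives

$$L\le Z\le C(e^{-2t}+\gamma\sigma^{-3}). \tag{14}$$

*Step 4: a lower bound on the transverse pressure.* The drift does not affect $u=\langle p_\perp\rangle$, where $p_\perp=|\mathbf p_\perp|$. Conservation of transverse momentum implies

$$\Delta p_\perp\ge|\mathbf p_{1\perp}+\mathbf p_{2\perp}|-p_{1\perp}-p_{2\perp}\ge-2\min(p_{1\perp},p_{2\perp}). \tag{15}$$

With $r\le(|\mathbf p_1|+|\mathbf p_2|)/2$, this gives $\dot u\ge-\gamma Bu(u+\sqrt Z)$, or

$$\frac{d}{dt}\frac1u\le\gamma B+\gamma B\sqrt Z\,\frac1u . \tag{16}$$

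Equation (14) shows that $\gamma\int_0^\infty\sqrt Z\,dt\le C$. Grönwall's lemma then gives $1/u\le C\sigma$. Since $u^2/(2\langle E\rangle)\le T\le K$, we conclude that $T\asymp K\asymp\sigma^{-2}$.

*Step 5: the pressure ratio.* We now know that $P_L/P_T\asymp\sigma^2L$. The upper bound in Eq. (6) follows from Eq. (14) and $(\sigma^2-1)e^{-2t}\le C\gamma/\sigma$.

For the lower bound, note that $Y_3\le M_3\le CK^{3/2}$ by Eq. (12) and Step 4. Equation (10) with large $\lambda$ then gives $G\ge c\sigma^{-3}$. Integrating Eq. (9), with $\kappa=2+\gamma B$,

$$L\ge L(0)e^{-\kappa t}+c\gamma\sigma^{-3}(1-e^{-\kappa t}).$$

This implies both $\sigma^2L\ge c\gamma/\sigma$ and

$$\sigma^2L\ge L(0)e^{-2t}(1-\gamma Bt)\ge L(0)e^{-2t}-C\gamma/\sigma .$$

Together these prove Eq. (6).

*Step 6: the sum rule.* We have $K-T=\langle k^2/2E\rangle+L/2$. By Eq. (12),

$$0\le\frac LT-\frac LK\le C\big[L+(\sigma^2L)^2\big].$$

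The right side has a bounded integral, by $\int L\,dt\le K(0)$ and Eq. (6). Finally, $\int_0^t(L/K)\,dt'=\ln[K(0)/K]=2\ln\sigma+O(1)$. ∎

Step 3 also provides an explicit benchmark for simulations. Evenness gives $\langle\!\langle rX\rangle\!\rangle\le1$, so Eq. (13) yields $Z\le Z(0)e^{-2t}+\gamma B/4$. The initial state of Ref. [1] is $f_0=e^{-(p_\perp^2+\nu^2)/16}$, which has $N=8/\pi^{3/2}$. In the units of that work, with $g^4=500$, Eq. (2) therefore requires

$$\langle p_z^2\rangle\le 8/\tau^2+0.9\,(1+2\bar f).$$

For comparison, $\langle p_\perp^2\rangle/2=8$ initially.

### 3.2 Absence of condensation

We next show that regularity is automatic at weak coupling. Let $y(\tau)=\sup_{\mathbf p}f$.

**Proposition 2.** *Bounded, even, nonnegative initial data with finite moments and $N>0$ have a unique local solution. There is an absolute constant $c_0>0$ such that this solution is global and regular whenever*

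$$g^4N^{5/4}\,[1+y(\tau_1)]^{3/4}\,\tau_1^{-1/4}\le c_0 \tag{17}$$

*at one time $\tau_1$. In that case $1+y(\tau)\le2[1+y(\tau_1)]$ for all $\tau\ge\tau_1$.*

Taking $\tau_1=\tau_0$ makes Theorem 1 unconditional for small $g$, in particular for the initial state of Ref. [1]. At any other coupling, a solution can escape Theorem 1 only if $y$ diverges in finite time or grows at least as fast as $\tau^{1/3}$.

**Proof.** Consider the gain term $\Gamma[f,f']=\int d^3p_2\,d\Omega\,r f_3f_4'$ for $0\le f,f'\le1$. The product $E_1\Gamma$ is Lorentz invariant. In the rest frame of particle 1 it is a constant times

$$\int\frac{d^3p_3}{E_3}\frac{d^3p_4}{E_4}f_3f'_4\,\delta(k_3k_4-\mathbf p_3\!\cdot\mathbf p_4)=\int dE_3\,dE_4\int d\omega_3\,d\omega_4\,f_3f'_4\,\delta(\omega_3\!\cdot\omega_4-v_3v_4),$$

where $\omega_i=\mathbf p_i/|\mathbf p_i|$.

On spherical harmonics, the angular kernel has eigenvalues $2\pi P_\ell(\cos\vartheta)$ with $\cos\vartheta=v_3v_4$. Bernstein's inequality [12] states that $|P_\ell(\cos\vartheta)|\le C[(\ell+1)\sin\vartheta]^{-1/2}$. Also $\sin^2\vartheta\ge1-v_i^2\ge1/E_i$ for $i=3,4$.

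Let $\alpha=\int f_3\,d\omega_3$ and $\alpha'=\int f_4'\,d\omega_4$. The degree-$\ell$ component of $f_3$ has squared $L^2$ norm at most $(2\ell+1)\alpha^2/4\pi$, and these squared norms sum to at most $\alpha$. The same holds for $f_4'$. Splitting the sum at $\ell_*\asymp(\alpha\alpha')^{-1/4}$ bounds the angular integral by

$$C(E_3E_4)^{1/8}\big[\ell_*^{3/2}\alpha\alpha'+\ell_*^{-1/2}(\alpha\alpha')^{1/2}\big]\le C(E_3E_4)^{1/8}(\alpha\alpha')^{5/8}.$$

By Hölder's inequality,

$$\int dE\,E^{1/8}\alpha^{5/8}\le\Big(\int f\,\frac{d^3p}{E}\Big)^{5/8}\Big(\int_1^\infty dE\,E^{1/3}|\mathbf p|^{-5/3}\Big)^{3/8}.$$

The last integral converges, and the one before it is Lorentz invariant. Restoring the amplitudes of $f$ and $f'$, we obtain

$$\|\Gamma[f,f']\|_\infty\le C\big(\|f\|_\infty\|f'\|_\infty\big)^{3/8}\big(\|f\|_1\|f'\|_1\big)^{5/8}. \tag{18}$$

Together with $r\le1$, this makes the collision term locally Lipschitz on $L^1\cap L^\infty$. Picard iteration along the characteristics gives a unique solution for as long as $y$ is finite. It is even by uniqueness, and nonnegative because the loss term is proportional to $f_1$. Equation (4) propagates the moments.

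Dropping the loss term and using Eq. (18),

$$y(\tau)\le y(\tau_1)+Cg^4N^{5/4}\int_{\tau_1}^\tau\frac{d\tau'}{\tau'^{5/4}}\,[1+y(\tau')]^{7/4}.$$

Since $\tau^{-5/4}$ is integrable, Eq. (17) with small $c_0$ prevents $1+y$ from doubling. ∎

### 3.3 Number-changing processes and off-shell corrections

Reference [1] stresses two effects missing from Eq. (2): a momentum-dependent thermal mass and changes in particle number. We therefore consider a wider class of evolutions. Keep $N$ fixed at its initial value and define $\langle\varphi\rangle=(\tau/N)\int\varphi f\,d^3p/(2\pi)^3$. Replace Eq. (3) by

$$\frac{d\langle\varphi\rangle}{dt}=-\langle p_z\partial_{p_z}\varphi\rangle+\frac\gamma2\langle\!\langle rb\,\Delta\varphi\rangle\!\rangle+\frac\gamma2\langle\!\langle rb'\Delta'\varphi\rangle\!\rangle+\int\varphi R\,d^3p . \tag{19}$$

The terms have the following meaning.

- The elastic weight $b\in[1/B,B]$ may depend arbitrarily on time and momenta, so it can include vertex corrections.
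- $\Delta'\varphi$ is the change in a collision with three or more outgoing on-shell particles. Their distribution is arbitrary, subject to four-momentum conservation. The weight $b'\in[0,B]$ vanishes below threshold.
- $R$ contains everything else and may have either sign.

**Proposition 3.** *Let $f$ be a regular solution of Eq. (19) with $\inf_t\langle1\rangle>0$. Suppose that, for some $\delta>1/2$ and every $j\ge0$,*

$$\int E^j|R|\,d^3p\le C_j(\tau_0/\tau)^{\delta}. \tag{20}$$

*Then $P_L/P_T\asymp1/\ln\tau$ and $K\asymp1/\ln^2\tau$ at late times, and Eq. (7) holds. The constants may now also depend on $\gamma$ and on the assumed bounds.*

**Proof.** Taking $\varphi=E$ shows that $\langle E\rangle$ is bounded. Hence $K$ and $\langle1\rangle$ are bounded above, while $\langle E^{-1}\rangle$ and $\langle E^{-2}\rangle$ are bounded below. We follow the six steps above.

In an inelastic collision the outgoing kinetic energies sum to at most $W-1$. Thus $\Delta'k\le0$ and $\Delta'k^j\le W^j-k_1^j-k_2^j$. Such collisions add at most $\gamma B\langle1\rangle L$ to the loss term in Eq. (9). After adjusting the constants, including the one in $H$, Eqs. (8), (9) and (11) therefore hold with errors $O(e^{-\delta t})$. These errors decay faster than any power of $\sigma$. A large multiple of $\sigma^{-2}$ is then a supersolution for $\Phi_3$, and Eq. (12) follows as before.

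Inelastic collisions require $W\ge1$. They consequently change $\dot Z$ and $\dot K$ by at most $CM_2\le C\sigma^{-4}$, so Eq. (14) persists.

Equation (15) holds for any number of outgoing particles. The remainder adds $Ce^{-\delta t}/u$ to the coefficient of $1/u$ in Eq. (16). By Markov's inequality, half the particles lie in a cylinder $p_\perp\le Cu$, $|p_z|\le C$. Since $f\le\bar f$, this forces $u^2\ge ce^{-t}$. The added coefficient is thus integrable for $\delta>1/2$, and Step 4 again gives $T\asymp K\asymp\sigma^{-2}$.

Step 5 gives $L\asymp\sigma^{-3}$ at late times. In Step 6, the correction to $\dot K/K$ is $O(\sigma^{-2})$, which is integrable. ∎

For the full 2PI equations, condition (20) is what power counting suggests. Thermal masses, in-medium widths and additional incoming particles cost a factor $n\propto1/\tau$. Gradient corrections cost $1/(\tau K)$. On the solution (6), both are $O(1/\tau)$ up to logarithms. This is a consistency check, not a proof of Eq. (20).

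### 3.4 Thermalization of the massless plasma

We return to Eq. (2), now with $m=0$. Let $\mathcal E=\langle E\rangle$ be the mean energy, and let $a=L/\mathcal E$, so that $\dot{\mathcal E}=-a\mathcal E$. Constants may depend on the solution.

**Theorem 4.** *For every $g\ne0$ and every regular massless solution, $\tau^{1/3}\mathcal E$ tends to a positive constant. There are $0<\zeta<1$ and $\theta>0$ such that*

$$\int d^3x\,(1+|\mathbf x|)\,\Big|f(\tau,\mathcal E\mathbf x)-\frac1{\zeta^{-1}e^{|\mathbf x|/\theta}-1}\Big|\longrightarrow0 . \tag{21}$$

*In particular $P_L/P_T\to1$, and the energy density follows the Bjorken law $\tau^{-4/3}$.*

Here regularity is an assumption, since Proposition 2 requires $m>0$.

The proof bounds the anisotropy by the entropy production. Put $h=f/(1+f)$, which is comparable to $f$, and define a probability measure

$$d\mu=\frac{h\,d^3p}{(2\pi)^3EJ},$$

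where $J$ is the normalization. Let $Q$ be the joint law of the four momenta in a collision of two independent particles drawn from $\mu$. Let $Q'$ be the same law with incoming and outgoing pairs exchanged. Define

$$\mathcal D=\int(dQ-dQ')\ln\frac{dQ}{dQ'},\qquad\Lambda=\frac{\mathcal EJ}{n},\qquad D=\Lambda^2\mathcal D,\qquad\hat M=\frac{M_3}{\mathcal E^3}.$$

By symmetry, $\mathcal D/2$ is the relative entropy of $Q$ with respect to $Q'$. Jensen's inequality gives $\Lambda\ge1/(1+\bar f)$ and $\hat M\ge1$.

**Lemma 5.** *For even $f$ with $0\le f\le\bar f$, the following hold, with constants depending only on $\bar f$ and, in (i), on $A$.*

*(i) If $D+\hat M\le A$, then $a\ge a_A>0$.*

*(ii) If $D\hat M\le1$, there are $\theta\asymp1$ and $\zeta\asymp n/\mathcal E^3$ such that $h_0=\zeta e^{-E/(\theta\mathcal E)}$ obeys*

$$\frac1n\int d^3p\,(1+E/\mathcal E)\,|h-h_0|\le C\hat M^{1/2}D^{1/12}.$$

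*(iii) In all cases, $|1-3a|\le C\hat M^{1/2}D^{1/12}$.*

**Proof.** Choose units with $\mathcal E=1$, and write $\mu(\cdot)$ and $Q(\cdot)$ for expectations. Then $\mu(E^{j+1})\asymp M_j/\Lambda$.

We first bound $\Lambda$. We have $Q(E_3E_4)\ge Q(W^2)/6\ge c/\Lambda$, whereas $Q'(E_3E_4)=\mu(E)^2\le\Lambda^{-2}$. The squared Hellinger distance $\int(\sqrt{dQ}-\sqrt{dQ'})^2$ is at most $\mathcal D/4$. Since $E_3E_4\le W^2/4$ and $W$ is conserved, Cauchy–Schwarz gives

$$\frac c\Lambda-\frac1{\Lambda^2}\le C\sqrt{\mathcal D\hat M/\Lambda},\qquad\text{hence}\qquad\Lambda\le C(1+D\hat M). \tag{22}$$

(i) By Eq. (22), $\Lambda\le C_A$. Equation (5) and evenness give $Q(z_3^2)\ge\mu(E)^2/6\ge c_A$, while $Q(z_3^4)\le C_A$. The Paley–Zygmund inequality provides $\lambda,\kappa>0$, depending on $A$, such that the event $z_3^2\ge\lambda$ has $Q$-probability at least $\kappa$. Its $Q'$-probability is at most $\mu(p_z^2)/\lambda\le C_Aa$. Relative entropy decreases under coarse graining, so

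$$\mathcal D/2\ge\kappa\ln\frac1{C_Aa}-\ln2 .$$

This bounds $a$ from below.

(ii) Now $\Lambda\asymp1$. Write each null momentum as $p^\mu=\xi^\dagger\sigma^\mu\xi$, with $\sigma^\mu$ the unit and Pauli matrices, and give $\xi\in\mathbb C^2$ a uniformly random phase. Then $E=|\xi|^2$, and Lebesgue measure corresponds to a multiple of $d^3p/E$. This lift preserves $L^1$ distances.

A collision acts as $(\xi_1,\xi_2)\mapsto(\xi_1,\xi_2)U$, with $U$ Haar distributed in $U(2)$. Indeed, Lorentz transformations act on the left, and in the centre-of-mass frame the matrix $(\xi_1,\xi_2)$ is a multiple of a unitary. The outgoing direction and phases are then uniform. This description of massless phase space is known [13]. We use it to view scattering as a random rotation in the sense of Kac [14].

Let $\eta=\sqrt{\mathcal D}$. By Pinsker's inequality, $\mu\otimes\mu$ is within $\eta$ of its $U(2)$ average in $L^1$. Each fixed $U$ therefore moves it by at most $2\eta$. Take $\ell$ independent spinors with law $\mu$. By induction on $\ell$, for any unit vector $w\in\mathbb C^\ell$ the law of $\sum_iw_i\xi_i$ is within $2(\ell-1)\eta$ of $\mu$.

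Choose $w$ uniformly on the unit sphere. Given the spinors, the sum has the law of $S^{1/2}\sqrt\ell\,(w_1,w_2)^{\mathsf T}$, where $S=\ell^{-1}\sum_i\xi_i\xi_i^\dagger$. By the Diaconis–Freedman theorem [15], $\sqrt\ell\,(w_1,w_2)$ is within $C/\ell$ of a standard complex Gaussian in $L^1$, for $\ell\ge4$.

Evenness makes the mean of $S$ equal to $\theta\mathbb 1$, with $\theta=\mu(E)/2\asymp1$. Its variance is at most $\mu(E^2)/\ell\le C/\ell$. Centred Gaussians with covariances $S$ and $\theta\mathbb 1$ differ in $L^1$ by at most $C\|S/\theta-\mathbb 1\|$. With $d\mu_0=e^{-E/\theta}d^3p/(4\pi\theta^2E)$, we find

$$\|\mu-\mu_0\|_1\le2\ell\eta+C\ell^{-1/2}.$$

Optimizing over $\ell$ gives $\|\mu-\mu_0\|_1\le C\eta^{1/3}\le CD^{1/6}$. Cauchy–Schwarz and $\mu(E^4)\le C\hat M$ then give

$$\int(E+E^2)\,|d\mu-d\mu_0|\le C\hat M^{1/2}D^{1/12}.$$

This is (ii), with $\zeta=2\pi^2J/\theta^2$.

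(iii) The claim is trivial if $D\hat M>1$. Otherwise, cap $h_0$ at $\bar f/(1+\bar f)$, which does not increase $|h-h_0|$. On this range the map $h\mapsto h/(1-h)$ is Lipschitz. Thus $f$ is close to an isotropic function in the norm of (ii). Since $1-3a=\langle E-3p_z^2/E\rangle$ and this integrand vanishes on isotropic averaging, (iii) follows. ∎

**Proof of Theorem 4.** Equation (4), $\langle1/E\rangle\ge1/\mathcal E$ and $M_{j-2}\le\epsilon M_{j-1}/\mathcal E+C_\epsilon\mathcal E^{j-2}$ give

$$\dot M_j\le-cM_{j-1}/\mathcal E+C\mathcal E^{j-2}.$$

Since $0\le a\le1$, it follows that for $0\le i\le j-2$

$$\frac{d}{dt}\frac{M_j}{\mathcal E^i}\le i\,\frac{M_j}{\mathcal E^i}-c\,\frac{M_{j-1}}{\mathcal E^{i+1}}+C .$$

Integrating successively for $(j,i)=(6,0),(5,1),(4,2)$ gives $\int_0^t\hat M\,dt'\le C(1+t)$.

Let $\psi(f)=(1+f)\ln(1+f)-f\ln f$, and let $\mathcal S=n^{-1}\int\psi(f)\,d^3p/(2\pi)^3$ be the entropy per particle. The $H$ theorem, with the factor $\prod_i(1+f_i)\ge1$ dropped, gives $\dot{\mathcal S}\ge\gamma D/(4\mathcal E^2)$. For every $\lambda>0$,

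$$0\le\psi(f)\le\lambda f-\ln(1-e^{-\lambda}). \tag{23}$$

The choice $\lambda=1+t+E/\mathcal E(0)$ gives $\mathcal S\le C+t$. We have therefore shown that

$$\int_0^t\big(\hat M+D/\mathcal E^2\big)\,dt'\le C(1+t). \tag{24}$$

Lemma 5(i) implies $a\ge a_A[1-(D+\hat M)/A]$ at all times. For large $A$, Eq. (24) gives $\int_0^ta\,dt'\ge ct-C$. Hence $\mathcal E$ decays exponentially in $t$. By Lemma 5(iii),

$$\Big|\frac{d}{dt}\ln(\tau\mathcal E^3)\Big|=|1-3a|\le C\mathcal E^{1/6}\big(1+\hat M+D/\mathcal E^2\big).$$

The right side is integrable by Eq. (24). Thus $\tau\mathcal E^3$ has a positive finite limit.

Let $\tilde f_t(\mathbf x)=f(\tau,\mathcal E\mathbf x)$. Its number and energy integrals both equal $(2\pi)^3n/\mathcal E^3$, so they converge. Equation (24) supplies times $t_i\to\infty$ at which $\hat M$ is bounded and $D\to0$. By Lemma 5(ii), along a subsequence $h$ converges to $\zeta e^{-|\mathbf x|/\theta}$ in the norm of Eq. (21), with $0<\zeta\le\bar f/(1+\bar f)$. Therefore $\tilde f_{t_i}$ converges to the corresponding Bose–Einstein distribution $f_*$.

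Dominated convergence, using Eq. (23) with $\lambda=1+|\mathbf x|$, shows that the entropies converge along this subsequence. Since $\mathcal S$ is monotone, $\int\psi(\tilde f_t)\to\int\psi(f_*)$ as $t\to\infty$. Strong concavity of $\psi$ on $[0,\bar f]$ gives

$$\frac{\|\tilde f_t-f_*\|_2^2}{2\bar f(1+\bar f)}\le\int d^3x\,\big[\psi(f_*)-\psi(\tilde f_t)+\psi'(f_*)(\tilde f_t-f_*)\big].$$

The right side tends to zero, because $\psi'(f_*)=|\mathbf x|/\theta-\ln\zeta$ involves only the number and energy weights. Scheffé's lemma and the convergence of those two integrals now give Eq. (21). ∎

## 4 Conclusion

We have determined the late-time behaviour of the regular solutions of the on-shell three-loop 2PI equations under longitudinal expansion. A massless plasma reaches isotropic kinetic equilibrium. A massive plasma, the case simulated in Refs. [1, 2], cools as $1/\ln^2\tau$, and its pressure ratio vanishes as $1/\ln\tau$. The massive result is unconditional at weak coupling and holds at every coupling if the occupation numbers stay bounded. The decay is slow enough to resemble a plateau in a simulation of finite length.

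Particle production and corrections obeying Eq. (20) do not change this law. Two questions remain open: deriving Eq. (20) from the renormalized memory integrals, and proving regularity at zero mass.
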